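\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{Thm}{Theorem}
\newtheorem{Lem}{Lemma}
\newtheorem{Prop}{Proposition}
\newtheorem{Coro}{Corollary}
\theoremstyle{definition}
\newtheorem{Rem}{Remark}
\newtheorem{Cond}{Condition}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\cP}{\mathcal P}
\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cN}{\mathcal N}
\DeclareMathOperator{\per}{per}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}

\title{On the law of the iterated logarithm for the planar travelling salesman problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove a strong invariance principle for the length of the shortest tour through the points of a planar Poisson process, uniformly over rectangles, and deduce the law of the iterated logarithm. For $n$ uniform points in the unit square, we find the exact constant in the Gaussian tail bounds of Rhee and Talagrand over the whole range of moderate deviations. This gives the exact almost sure rate in the Beardwood--Halton--Hammersley theorem for independent samples. For nested samples we obtain the law of the iterated logarithm along subsequences only. The proofs approximate the tour length by a sum over independent blocks, with an error that is negligible on the exponential scale. All results also hold for the Steiner minimal tree.
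\end{abstract}

\section{Introduction}
Let $T(\cX)$ be the length of the shortest closed tour through a finite set $\cX\subset\R^2$. Let $X_1,X_2,\dots$ be independent and uniform in the unit square, and put $T_n=T(\{X_1,\dots,X_n\})$. Beardwood, Halton and Hammersley~\cite{BHH} proved that
\begin{equation}\label{eq:BHH}
T_n/\sqrt n\to\beta\quad\text{a.s.}
\end{equation}
for a constant $\beta>0$. We study the exact size of the error in this strong law and in its version for a Poisson process observed in a growing window.

The order of the fluctuations has long been known. Steele~\cite{Steele} showed that $\Var T_n$ is bounded. Alexander~\cite{Alexander} and Redmond and Yukich~\cite{RY} showed that $\E T_n-\beta\sqrt n$ is bounded. Rhee and Talagrand~\cite{RT} proved the upper bound, and Rhee~\cite{Rhee} the lower bound, in
\begin{equation}\label{eq:RT}
K^{-1}e^{-Kx^2}\le \PP(|T_n-\E T_n|\ge x)\le Ke^{-x^2/K},\qquad 0\le x\le \sqrt n/K .
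\end{equation}
Large deviation principles for Euclidean functionals are due to Sepp\"al\"ainen and Yukich~\cite{SY}. None of these results identifies the constant in the exponent of~\eqref{eq:RT}, which a law of the iterated logarithm requires.

For functionals that \emph{stabilize}, meaning that a new point changes the optimal structure only locally, moderate deviations and laws of the iterated logarithm were obtained by Baryshnikov et al.~\cite{BESY}. Stabilization is not known for the shortest tour. The closest earlier work is the recent paper of Su~\cite{Su}. It treats planar tours on the central limit scale, for Poisson and fixed sample sizes, by dividing the square into cells and without using stabilization. A central limit theorem does not control events of vanishing probability, and so it gives neither tail constants nor almost sure rates.

In this paper we determine both. We show that
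\[
\log\PP\big(\pm(T_n-\beta\sqrt n)\ge x\big)\sim-\frac{x^2}{2\sigma^2},\qquad 1\ll x\ll\sqrt n,
\]
with one constant $\sigma>0$ for both tails. We also couple a Poisson process with a white noise so that the tour lengths in all rectangles are approximated at the precision of Strassen's invariance principle~\cite{Strassen}. To our knowledge, these results are new.

The proof compares the tour length with the sum of the tour lengths in independent blocks of side about $m$, where $m\to\infty$ after $n\to\infty$. As in Karp's partitioning argument~\cite{Karp}, the points of any square affect the difference only by an amount of the order of its perimeter. In the plane, this makes the associated martingale obey a \emph{deterministic} square-root bound at every scale. Such a martingale has small conditional variance, whatever the past (Theorem~\ref{thm:mart}). The conflict between a perimeter bound and Gaussian fluctuations is the idea of Aizenman and Wehr~\cite{AW}; see Dario, Harel and Peled~\cite{DHP} for a multiscale form of it. We claim no novelty for the resulting variance asymptotics, for which see~\cite{Su}. What we exploit is that the bound is uniform in the past, so that it passes to exponential moments.

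One question is only partly answered. For the nested samples in~\eqref{eq:BHH}, we prove the lower half of the law of the iterated logarithm. We prove the upper half only along subsequences such as $\lfloor\exp(k^a)\rfloor$, $0<a\le1$; see Remark~\ref{rem:open}.

Section~\ref{sec:main} states the results and Section~\ref{sec:disc} discusses them. Section~\ref{sec:mart} contains the martingale estimate. The main theorems are proved in Section~\ref{sec:block}, and the lemmas in Section~\ref{sec:proofs}.

\section{Assumptions and main results}\label{sec:main}
Rectangles are sets $R=[a,b)\times[c,d)$, with area $|R|$ and perimeter $\per(R)$. We write $Q_s=[0,s)^2$. Let $F$ be a measurable real function of finite subsets of $\R^2$. Unless indicated otherwise, $C$ and $c$ are positive constants that depend only on $F$ and may differ between occurrences.

\begin{Cond}\label{cond}
We have $F(\emptyset)=0$ and $F(a\cX+z)=aF(\cX)$ for $a>0$, $z\in\R^2$. In addition:

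(i) If a rectangle containing $\cX$ is partitioned into rectangles $R_1,\dots,R_k$, then
\begin{equation}\label{eq:add}
\Big|F(\cX)-\sum_{i}F(\cX\cap R_i)\Big|\le C\sum_i\per(R_i).
\end{equation}

(ii) If $B$ is a square, $\cX\subset B$ and $\emptyset\ne\cY\subset B^c$, then
\begin{equation}\label{eq:cut}
|F(\cX\cup\cY)-F(\cX)-F(\cY)|\le C\big(\per(B)+\dist(B,\cY)\big).
\end{equation}
\end{Cond}

By homogeneity, $F$ vanishes on singletons. Shrinking $B$ to a point in~\eqref{eq:cut}, and then adding points one at a time, gives
\begin{equation}\label{eq:one}
|F(\cY\cup\{z\})-F(\cY)|\le C\dist(z,\cY),\qquad |F(\cX)|\le C\,\#\cX\,\diam\cX .
\end{equation}
Let $\cP$ be a Poisson process of unit intensity on $\R^2$, and let $N(R)=\#(\cP\cap R)$.

\begin{Lem}\label{lem:const}
Under Condition~\ref{cond}, there are constants $\beta\in\R$ and $\tau\ge0$ such that
\begin{equation}\label{eq:mean}
\big|\E F(\cP\cap R)-\beta|R|\big|\le C\per(R)\quad\text{for all rectangles }R,
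\end{equation}
and, as $s\to\infty$,
\begin{equation}\label{eq:var}
s^{-2}\Var F(\cP\cap Q_s)\to\tau^2,\qquad s^{-2}\Cov\big(F(\cP\cap Q_s),N(Q_s)\big)\to\beta/2 .
\end{equation}
If $\beta>0$, then $\tau^2>\beta^2/4$.
\end{Lem}

\begin{Lem}\label{lem:ex}
The length of the shortest tour and the length of the Steiner minimal tree satisfy Condition~\ref{cond}, with $\beta>0$.
\end{Lem}

Both lemmas are proved in Section~\ref{sec:proofs}. In the theorems below we assume Condition~\ref{cond} and $\beta>0$, and we set
\[
\sigma=\sqrt{\tau^2-\beta^2/4},\qquad Z(R)=F(\cP\cap R)-\beta|R|,\qquad U_n=F(\{X_1,\dots,X_n\})-\beta\sqrt n .
\]

\begin{Thm}\label{thm:asip}
On an extension of the probability space there is a standard white noise $W$ on $\R^2$ such that, as $r\to\infty$,
\[
\sup_{R\subset[-r,r)^2}|Z(R)-\tau W(R)|=o\big(r\sqrt{\log\log r}\big)\quad\text{a.s.},
\]
where the supremum is over all rectangles.
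\end{Thm}

\begin{Thm}\label{thm:mdp}
For either choice of sign,
\begin{align}
\log\PP\big(\pm Z(Q_\ell)\ge x\ell\big)&\sim-\frac{x^2}{2\tau^2}&&\text{as }x\to\infty,\ x/\ell\to0,\label{eq:mdpP}\\
\log\PP(\pm U_n\ge x)&\sim-\frac{x^2}{2\sigma^2}&&\text{as }x\to\infty,\ x/\sqrt n\to0.\label{eq:mdpB}
\end{align}
\end{Thm}

\begin{Thm}\label{thm:nested}
Let $\cN$ be an infinite set of positive integers whose consecutive elements have bounded ratios. Suppose that $\#(\cN\cap[1,n])=O((\log n)^A)$ for some $A>0$. Then
\[
\limsup_{n\to\infty,\ n\in\cN}\frac{\pm U_n}{\sqrt{2\log\log n}}=\sigma\quad\text{a.s.}
\]
Along all integers, $U_n=o(\sqrt{\log n})$ a.s.
\end{Thm}

\section{Consequences and discussion}\label{sec:disc}
\begin{Coro}[Law of the iterated logarithm]\label{cor:lil}
Almost surely,
\[
\limsup_{t\to\infty}\ \pm\frac{F(\cP\cap Q_{\sqrt t})-\beta t}{\sqrt{2t\log\log t}}=\tau .
\]
\end{Coro}
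\begin{proof}
The process $t\mapsto W(Q_{\sqrt t})$ is a standard Brownian motion. Apply Theorem~\ref{thm:asip} with $r=\sqrt t$.
\end{proof}
Strassen's functional law transfers in the same way.

\begin{Coro}\label{cor:ind}
Let $U_1',U_2',\dots$ be independent, with $U_n'$ distributed as $U_n$. Then
\[
\limsup_{n\to\infty}\frac{\pm U_n'}{\sqrt{2\log n}}=\sigma\quad\text{a.s.}
\]
\end{Coro}
\begin{proof}
For $a>0$, \eqref{eq:mdpB} gives $\PP(\pm U_n'\ge a\sigma\sqrt{2\log n})=n^{-a^2+o(1)}$. Apply the two Borel--Cantelli lemmas.
\end{proof}

\begin{Rem}
Inequality~\eqref{eq:RT} gives the almost sure bound $O(\sqrt{\log n})$, however the samples are coupled. Corollary~\ref{cor:ind} shows that this order is attained when a fresh sample is drawn for each $n$, and it identifies the constant. Theorem~\ref{thm:nested} shows that it is not attained for nested samples.
\end{Rem}

\begin{Rem}
Theorem~\ref{thm:mdp} closes the gap between the two sides of~\eqref{eq:RT}. Suppose $\PP(|U_n|\ge x)\le Ke^{-ax^2}$ for all $n$ and $0\le x\le\delta\sqrt n$. Then $a\le1/(2\sigma^2)$. Conversely, every $a<1/(2\sigma^2)$ is admissible for some $K$ and $\delta$, since otherwise a sequence of pairs $(n,x)$ would violate~\eqref{eq:mdpB}.
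\end{Rem}

\begin{Rem}\label{rem:open}
We do not know whether the upper bound in Theorem~\ref{thm:nested} holds along all integers. Proposition~\ref{prop:two} shows that $U_{n'}-U_n$ is negligible on the exponential scale when $n'/n$ is close to $1$. However, it gives no modulus of continuity strong enough for chaining over all $n'$. This difficulty does not arise in Theorem~\ref{thm:asip}, where the intensity is fixed.
\end{Rem}

\section{A variance bound for martingales with square-root increments}\label{sec:mart}
Call a martingale $(M_i,\cF_i)_{0\le i\le4^j}$ \emph{admissible of depth $j$} if, almost surely,
\begin{equation}\label{eq:adm}
|M_{(i+1)4^l}-M_{i4^l}|\le2^l\qquad\text{for }0\le l\le j,\ 0\le i<4^{j-l}.
\end{equation}
Let $v_j\le1$ be the supremum of $4^{-j}\E(M_{4^j}-M_0)^2$ over all such martingales on all probability spaces. Conditioning on an event of $\cF_0$ preserves admissibility. Hence
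\begin{equation}\label{eq:condvar}
\E\big[(M_{4^j}-M_0)^2\mid\cF_0\big]\le v_j4^j\quad\text{a.s.}
\end{equation}

\begin{Thm}\label{thm:mart}
The sequence $v_j$ decreases to $0$.
\end{Thm}
\begin{proof}
An admissible martingale of depth $j+1$ consists of four orthogonal pieces of depth $j$, so $v_{j+1}\le v_j$. Suppose that $v=\lim v_j>0$. Put $\theta=4/v$, fix $K=4^h\ge\theta^2$, and let $\lambda=\theta/\sqrt K\le1$.

For each $j\ge1$, choose an admissible martingale of depth $j+h$ whose normalized variance is at least $v-1/j$. For $1\le i\le K$, set
\[
\xi_i=2^{-j}(M_{i4^j}-M_{(i-1)4^j}),\qquad V_i=\E[\xi_i^2\mid\cF_{(i-1)4^j}].
\]
By~\eqref{eq:adm}, $|\xi_i|\le1$ and $\lambda\sum_i\xi_i\le\theta$. By~\eqref{eq:condvar}, $V_i\le v_j$, while $\sum_i\E V_i\ge K(v-1/j)$. It follows that $\E|V_i-v|\to0$ as $j\to\infty$, for each $i$.

Since $e^y\ge1+y+y^2/3$ for $|y|\le1$, the partial products of $e^{\lambda\xi_i}/(1+\lambda^2V_i/3)$ form a submartingale. Therefore
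\[
1\le e^\theta\,\E\prod_{i=1}^K\big(1+\lambda^2V_i/3\big)^{-1}\ \longrightarrow\ e^\theta\Big(1+\frac{\theta^2v}{3K}\Big)^{-K}\qquad(j\to\infty).
\]
As $K\to\infty$, the last expression tends to $e^{-\theta/3}<1$, a contradiction.
\end{proof}

\section{Limit theorems by block approximation}\label{sec:block}
For a rectangle $R$, let $z_R\notin R$ be its upper right corner, and define
\[
F^\circ(R)=F\big((\cP\cap R)\cup\{z_R\}\big).
\]
By~\eqref{eq:one},
\begin{equation}\label{eq:root}
|F^\circ(R)-F(\cP\cap R)|\le C\per(R),\qquad |F^\circ(Q_s)|\le CsN(Q_s).
\end{equation}
Given $N(Q_s)$, the law of $F^\circ(Q_s)/s$ does not depend on $s$. Together with~\eqref{eq:root}, this shows that
\[
K_s(\lambda,\eta)=\log\E\exp\big\{\lambda(F^\circ(Q_s)-\E F^\circ(Q_s))+\eta(N(Q_s)-s^2)\big\}
\]
is finite and smooth in $(s,\lambda,\eta)$. If a rectangle $Q$ is tiled by a grid of squares $B_i$ of side $s$, called \emph{blocks}, we write
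\begin{equation}\label{eq:dec}
F^\circ(Q)-\E F^\circ(Q)=S(Q)+D(Q),\qquad S(Q)=\sum_i\big(F^\circ(B_i)-\E F^\circ(B_i)\big).
\end{equation}
The terms of $S(Q)$ are i.i.d. The main estimate concerns the remainder $D(Q)$.

\begin{Prop}\label{prop:block}
Under Condition~\ref{cond}, if $s\ge2^j$, then $\E D(Q)^2\le Cv_j|Q|$ and
\begin{equation}\label{eq:exp}
\log\E e^{\lambda D(Q)}\le Cv_j\lambda^2|Q|\qquad\text{for }|\lambda|\le c/s .
\end{equation}
The same bounds hold, with the same constants, if $\cP$ has any intensity $u\ge1$.
\end{Prop}
\begin{proof}
Order the blocks row by row, from bottom to top and from left to right. Divide each block into quarters ordered in the same way, and continue until there have been $j$ subdivisions. Reveal $\cP$ in the smallest squares in the resulting order, and let $M$ be the Doob martingale of $D(Q)$.

Let $B$ be any square of this hierarchy, with side $b\ge1$, and let $B_i$ be the block containing it. The square $B$ is revealed during an interval of time. We claim that the increment of $M$ over this interval is at most $C_0b$ in absolute value, where $C_0$ depends only on $F$.

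Every translate $B+(pb,qb)\subset Q$, with integers $p,q\ge0$ not both zero, is revealed after $B$. To see this, compare the ancestors of the two squares at the first level where they differ.

For $A\in\{Q,B_i\}$, follow such translates from $B$ to the right edge of $A$, and then upwards to $z_A$. Let $d_A$ be the distance from $B$ to the set consisting of $z_A$ and the points of $\cP$ in these translates. The translates are independently nonempty with probability at least $1-e^{-1}$, so $\E d_A\le Cb$. Moreover, $d_A$ is independent of everything revealed up to the end of $B$.

Put $\cY_A=(\cP\cap (A\setminus B))\cup\{z_A\}$. By~\eqref{eq:cut},
\[
|F^\circ(A)-F(\cP\cap B)-F(\cY_A)|\le C(b+d_A).
\]
The term $F(\cP\cap B)$ cancels in $F^\circ(Q)-F^\circ(B_i)$. Thus $D(Q)=D'+e$, where $D'$ depends only on $\cP\setminus B$ and $|e|\le C(b+d_Q+d_{B_i})$. Revealing $B$ does not change the conditional mean of $D'$. The conditional mean of $|e|$ is at most $Cb$ both before and after $B$ is revealed. This proves the claim.

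Consequently, the part of $M$ belonging to one block, divided by $C_0s2^{-j}$, is admissible of depth $j$. The increment $\xi$ of $M$ over a block therefore satisfies
\[
|\xi|\le C_0s,\qquad \E[\xi^2\mid\text{past}]\le C_0^2v_js^2,
\]
by~\eqref{eq:condvar}. Summing over the blocks gives the variance bound. For $|\lambda|\le1/(C_0s)$, the inequality $e^y\le1+y+y^2$ on $[-1,1]$ gives
\[
\E[e^{\lambda\xi}\mid\text{past}]\le\exp(C_0^2v_j\lambda^2s^2).
\]
Iterating over the blocks proves~\eqref{eq:exp}.
\end{proof}

We next set up some notation. Fix a sequence of pairs $(\ell,x)$ with $x\to\infty$ and $x/\ell\to0$; the index is suppressed. For a sequence $V$ of random variables with the same index, put
\[
\Lambda_V(\theta)=x^{-2}\log\E e^{\theta xV}.
\]
Let $\|V\|$ be the infimum of all $h>0$ such that $\limsup\Lambda_V(\theta)\le h^2\theta^2/2$ for every $\theta\in\R$. Write $V\in\cG(h)$ if $\Lambda_V(\theta)\to h^2\theta^2/2$ for every $\theta$. Uniformly bounded sequences have $\|V\|=0$.

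For conjugate exponents $p,q$, H\"older's inequality gives
\[
\Lambda_{V+V'}(\theta)\le p^{-1}\Lambda_V(p\theta)+q^{-1}\Lambda_{V'}(q\theta).
\]
Hence $\|V+V'\|\le\|V\|+\|V'\|$. It also follows that
\begin{equation}\label{eq:closed}
V^j\in\cG(h_j),\quad\|V-V^j\|\to0,\quad h_j\to h\qquad\Longrightarrow\qquad V\in\cG(h).
\end{equation}
Indeed, apply the inequality to $V=V^j+(V-V^j)$ and to $V^j=V+(V^j-V)$, let $j\to\infty$, and then let $p\downarrow1$.

By the G\"artner--Ellis theorem~\cite[Theorem 2.3.6]{DZ}, if $V\in\cG(h)$ with $h>0$, then $\log\PP(\pm V\ge x)\sim-x^2/(2h^2)$.

Given $j$, put $m=2^j$, $k=2\lfloor\ell/(2m)\rfloor$ and $s=\ell/k$. Then $s\ge m$ and $s\to m$ along the sequence. Blocks of side $s$ tile $Q_\ell$, and they also tile its left and right halves $Q'$ and $Q''$.

We shall use~\eqref{eq:var} with $F^\circ(Q_s)$ in place of $F(\cP\cap Q_s)$. This is the form in which it is proved in Section~\ref{sec:proofs}.

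\begin{proof}[Proof of Theorem~\ref{thm:mdp}]
Fix $\theta$ and put $\lambda=\theta x/\ell$, so that $\lambda\to0$.

\emph{The Poisson case.} We have $\log\E e^{\lambda S(Q_\ell)}=k^2K_s(\lambda,0)$. Taylor's formula gives $S(Q_\ell)/\ell\in\cG(h_j)$, where
\[
h_j^2=m^{-2}\Var F^\circ(Q_m)\to\tau^2\qquad(j\to\infty).
\]
By~\eqref{eq:mean}, \eqref{eq:root} and~\eqref{eq:dec}, $Z(Q_\ell)=S(Q_\ell)+D(Q_\ell)+O(\ell)$, with a deterministic bound on the last term. By~\eqref{eq:exp}, $\|D(Q_\ell)/\ell\|\le C\sqrt{v_j}$. Theorem~\ref{thm:mart} and~\eqref{eq:closed} give $Z(Q_\ell)/\ell\in\cG(\tau)$, and~\eqref{eq:mdpP} follows.

\emph{Fixed sample size.} Take $\ell=\sqrt n$ and let $\PP_n=\PP(\,\cdot\mid N(Q_\ell)=n)$. Under $\PP_n$, the variable $Z(Q_\ell)/\ell$ has the law of $U_n$. We keep the Poisson centerings in~\eqref{eq:dec}. By~\eqref{eq:add}, \eqref{eq:mean} and~\eqref{eq:root},
\begin{equation}\label{eq:halves}
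Z(Q_\ell)=S(Q_\ell)+D(Q')+D(Q'')+O(\ell).
\end{equation}
The $\PP_n$-law of the points in one half has a density with respect to their $\PP$-law. By Stirling's formula, this density is at most
\begin{equation}\label{eq:dens}
\frac{\max_i\PP(\mathrm{Poisson}(n/2)=i)}{\PP(\mathrm{Poisson}(n)=n)}\le C .
\end{equation}
So $\|D(Q')/\ell\|+\|D(Q'')/\ell\|\le C\sqrt{v_j}$ under $\PP_n$ as well.

It remains to treat $S(Q_\ell)$ under $\PP_n$. Since $\partial_\eta^2K_s(0,0)=s^2>0$, the implicit function theorem gives $\eta=O(\lambda)$ with $\partial_\eta K_s(\lambda,\eta)=0$. For this $\eta$,
\[
K_s(\lambda,\eta)=\frac{\lambda^2}2\Big(\Var F^\circ(Q_s)-s^{-2}\Cov\big(F^\circ(Q_s),N(Q_s)\big)^2\Big)+O(|\lambda|^3),
\]
where the implied constants may depend on $j$. Let $\tilde\PP$ be obtained by exponentially tilting each block with parameters $(\lambda,\eta)$. Because $k^2s^2=n$,
\[
\E_ne^{\lambda S(Q_\ell)}=e^{k^2K_s(\lambda,\eta)}\,\frac{\tilde\PP(N(Q_\ell)=n)}{\PP(N(Q_\ell)=n)} .
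\]

Under $\tilde\PP$, the $k^2$ block counts are i.i.d.\ with mean exactly $s^2$. Their law converges to $\mathrm{Poisson}(m^2)$ in total variation and with all moments. Their characteristic functions are thus eventually bounded in modulus by $e^{-c_jt^2}$ on $[-\pi,\pi]$. Fourier inversion and dominated convergence give
\[
k\,\tilde\PP(N(Q_\ell)=n)\to(2\pi m^2)^{-1/2}.
\]
The same limit holds under $\PP$, so the ratio above tends to $1$.

Hence $S(Q_\ell)/\ell\in\cG(\tilde h_j)$ under $\PP_n$, where
\[
\tilde h_j^2=m^{-2}\Var F^\circ(Q_m)-m^{-4}\Cov\big(F^\circ(Q_m),N(Q_m)\big)^2\to\sigma^2\qquad(j\to\infty).
\]
By~\eqref{eq:halves} and~\eqref{eq:closed}, $U_n\in\cG(\sigma)$. This proves~\eqref{eq:mdpB}.
\end{proof}

For Theorem~\ref{thm:asip} we must pass from rectangles on a coarse grid to all rectangles. Each use of~\eqref{eq:add} costs $O(r)$, so chaining over $\log r$ dyadic levels would lose too much. The next lemma, proved in Section~\ref{sec:proofs}, uses far fewer levels. A white noise is always taken in its version that is continuous on rectangles.

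\begin{Lem}\label{lem:chain}
Let $Y=Z$, or let $Y$ be a white noise. Let $a(i)\in[2,2^i]$ be powers of two with $a(i)\to\infty$. For $R\subset[-2^i,2^i)^2$, let $R^0$ be obtained by rounding the four coordinates of $R$ down to multiples of $2^i/a(i)$. Then
\[
\sup_{R\subset[-2^i,2^i)^2}|Y(R)-Y(R^0)|=o\big(2^i\sqrt{\log i}\big)\quad\text{a.s.}
\]
\end{Lem}

\begin{proof}[Proof of Theorem~\ref{thm:asip}]
We use the classical quantile coupling on a tiling of the plane.

Let $a(i)$ be the largest power of two not exceeding $(\log i)^{1/4}$, and put $s_i=2^i/a(i)$. Choose $i_0$ such that, for $i\ge i_0$, we have $a(i)\ge2$ and $s_i\ge1$ is nondecreasing. For $i\ge i_0$, tile the shell
\[
H_i=[-2^i,2^i)^2\setminus[-2^{i-1},2^{i-1})^2
\]
by $3a(i)^2$ squares of side $s_i$. Tile the remaining central square by unit squares.

Let $q_s$ be the quantile function of $Z(Q_s)/s$, and let $\Phi$ be the standard normal distribution function. The variables $Z(B)$, indexed by the tiles $B$, are independent. Using independent uniform variables to split atoms, we can define i.i.d.\ standard normal variables $G_B$ such that
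\[
Z(B)=s_B\,q_{s_B}(\Phi(G_B)),
\]
where $s_B$ is the side of $B$. Take a further independent white noise $W'$ and set
\[
W(A)=W'(A)+\sum_B\frac{|A\cap B|}{|B|}\big(s_BG_B-W'(B)\big).
\]
Then $W$ is a white noise, and $W(B)=s_BG_B$ for every tile.

Fix $\varepsilon\in(0,\tau)$. By~\eqref{eq:mdpP}, there is $g_0$ such that, whenever $g_0\le g\le\sqrt s$,
\[
\PP\big(\pm Z(Q_s)/s\ge(\tau+\varepsilon)g\big)<1-\Phi(g)<\PP\big(\pm Z(Q_s)/s\ge(\tau-\varepsilon)g\big).
\]
Using the monotonicity of $q_s$ for $|g|\le g_0$, we obtain
\begin{equation}\label{eq:quant}
|q_s(\Phi(g))-\tau g|\le\varepsilon|g|+C_\varepsilon\qquad\text{for }s\ge g_0^2,\ |g|\le\sqrt s .
\end{equation}

The sum $\sum_{B\subset H_i}G_B^2$ is chi-squared with at most $3\sqrt{\log i}$ degrees of freedom. By Borel--Cantelli, it is a.s.\ at most $8\log i$ for all large $i$. For such $i$, \eqref{eq:quant} and the Cauchy--Schwarz inequality give
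\[
\sum_{B\subset H_i}|Z(B)-\tau W(B)|\le2^i\big(5\varepsilon\sqrt{\log i}+3C_\varepsilon a(i)\big).
\]
Since $\varepsilon$ is arbitrary, summing over the shells shows that
\[
\sum_{B\subset[-2^i,2^i)^2}|Z(B)-\tau W(B)|=o\big(2^i\sqrt{\log i}\big)\quad\text{a.s.}
\]
The total perimeter of these tiles is $O(2^ia(i))$, which is also $o(2^i\sqrt{\log i})$.

Every rectangle $R^0$ in Lemma~\ref{lem:chain} is a union of these tiles, because they are dyadic squares of side at most $s_i$. By~\eqref{eq:add}, $Z(R^0)-\tau W(R^0)=o(2^i\sqrt{\log i})$ uniformly in $R$. Now apply Lemma~\ref{lem:chain} to $Z$ and to $W$, with $2^{i-1}<r\le2^i$.
\end{proof}

For nested samples we need an estimate for two sample sizes.

\begin{Prop}\label{prop:two}
For all $\varepsilon,A>0$ there is $\delta>0$ with the following property. Along any sequence with $x\to\infty$, $x/\sqrt n\to0$ and $n\le n'\le(1+\delta)n$, eventually
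\[
\PP(|U_{n'}-U_n|\ge\varepsilon x)\le e^{-Ax^2}.
\]
\end{Prop}
\begin{proof}
Let $\delta\le1$, $\ell=\sqrt n$ and $u=n'/n$. Let $\cP'$ be an independent Poisson process of intensity $u-1$. A subscript $u$ will mark quantities computed from $\cP\cup\cP'$.

Condition on $\cP$ and $\cP'$ having $n$ and $n'-n$ points in $Q_\ell$. By scaling, \eqref{eq:mean} holds at intensity $u$ with $\beta\sqrt u$ in place of $\beta$. As in~\eqref{eq:halves}, the variable $\ell(U_{n'}-U_n)$ is then realized as
\[
\sum_{Q\in\{Q',Q''\}}\big(S_u(Q)-S(Q)+D_u(Q)-D(Q)\big)+O(\ell).
\]
Applying~\eqref{eq:dens} to both processes, we may bound the exponential moments of each of the two summands without the conditioning.

For a block $B$, \eqref{eq:one} gives $|F_u^\circ(B)-F^\circ(B)|\le Cs\,\#(\cP'\cap B)$. This difference has second moment at most $C\delta s^6$. For fixed $j$, its exponential moments are uniformly bounded. Taylor's formula thus gives
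\[
\|(S_u(Q)-S(Q))/\ell\|\le Cm^2\sqrt\delta .
\]
Together with Proposition~\ref{prop:block}, this yields
\[
\|U_{n'}-U_n\|\le C\sqrt{v_j}+C4^j\sqrt\delta .
\]
Choose $j$, and then $\delta$, so that the right-hand side is less than $\varepsilon/\sqrt{2A}$. The exponential Chebyshev inequality completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:nested}]
Fix $\varepsilon\in(0,\sigma)$ and put $x(n)=\sqrt{2\log\log n}$. Take $\delta$ from Proposition~\ref{prop:two}, with $A+3$ in place of $A$.

\emph{Upper bounds.} Let $m_i=\lceil(1+\delta/2)^i\rceil$. By~\eqref{eq:mdpB},
\[
\PP\big(|U_{m_i}|\ge(\sigma+\varepsilon)x(m_i)\big)=i^{-(1+\varepsilon/\sigma)^2+o(1)},
\]
which is summable. The interval $[m_i,m_{i+1}]$ contains $O(i^A)$ elements $n$ of $\cN$. Uniformly in these, Proposition~\ref{prop:two} gives
\[
\PP\big(|U_n-U_{m_i}|\ge\varepsilon x(m_i)\big)=O(i^{-2A-6}).
\]
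By Borel--Cantelli, $\limsup_{n\in\cN}|U_n|/x(n)\le\sigma+2\varepsilon$ a.s.

If we instead take $x=\sqrt{\log m_i}$ in Proposition~\ref{prop:two}, the probabilities are at most $m_i^{-3}$. They can then be summed over all $n\in[m_i,m_{i+1}]$. Hence $\limsup_n|U_n|/\sqrt{\log n}\le\varepsilon$ a.s.

\emph{Lower bound.} Choose $n_i\in\cN$ such that the ratios $n_i/n_{i-1}$ are bounded and at least $1+1/\delta$. Put $d_i=n_i-n_{i-1}$, so that $d_i\le n_i\le(1+\delta)d_i$, and let
\[
V_i=F(\{X_{n_{i-1}+1},\dots,X_{n_i}\})-\beta\sqrt{d_i}.
\]
The $V_i$ are independent. Since $\log n_i$ is of order $i$, \eqref{eq:mdpB} gives
\[
\PP\big(\pm V_i\ge(\sigma-\varepsilon)x(n_i)\big)=i^{-(1-\varepsilon/\sigma)^2+o(1)}.
\]
For each sign, these events therefore occur infinitely often.

By exchangeability, $(V_i,U_{n_i})$ has the law of $(U_{d_i},U_{n_i})$. Proposition~\ref{prop:two} and Borel--Cantelli show that $|U_{n_i}-V_i|\le\varepsilon x(n_i)$ for all large $i$. Hence $\limsup_{n\in\cN}\pm U_n/x(n)\ge\sigma-2\varepsilon$ a.s. Letting $\varepsilon\to0$ proves the theorem.
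\end{proof}

\section{Proofs of the lemmas}\label{sec:proofs}
\begin{proof}[Proof of Lemma~\ref{lem:const}]
\emph{The mean.} Fix a nonempty rectangle $R$. Partition $Q_s$ into translates of $R$ and $O(s)$ smaller rectangles along the boundary. By~\eqref{eq:add} and~\eqref{eq:one},
\[
\limsup_{s\to\infty}\Big|\frac{\E F(\cP\cap Q_s)}{s^2}-\frac{\E F(\cP\cap R)}{|R|}\Big|\le C\frac{\per(R)}{|R|}.
\]
Taking $R$ to be a large square shows that $s^{-2}\E F(\cP\cap Q_s)$ has a finite limit $\beta$. The same inequality then gives~\eqref{eq:mean}.

\emph{The covariances.} The probability that $\cP\cap Q_s$ is nonempty and at distance more than $y$ from $z_{Q_s}$ is at most $e^{-y^2/2}$. By~\eqref{eq:one}, $F^\circ(Q_s)-F(\cP\cap Q_s)$ is therefore bounded in $L^2$. It suffices to prove~\eqref{eq:var} for $F^\circ$.

For $a\in\R$, let $h_a(s)$ be the standard deviation of $(F^\circ(Q_s)-aN(Q_s))/s$. It is continuous in $s$. Proposition~\ref{prop:block}, whose proof does not use the present lemma, gives
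\[
|h_a(ks)-h_a(s)|\le C\sqrt{v_j}\qquad\text{for integers }k\ge1\text{ and }s\ge2^j.
\]
Taking $k=\lfloor\ell/2^j\rfloor$ and $s=\ell/k$, we get
\[
\limsup_{\ell\to\infty}|h_a(\ell)-h_a(2^j)|\le C\sqrt{v_j}.
\]
By Theorem~\ref{thm:mart}, $h_a(\ell)$ converges for every $a$. So both quantities in~\eqref{eq:var} converge. Call the limits $\tau^2$ and $b$.

Let $g(t)=t^{-1/2}\E F^\circ(Q_{\sqrt t})$. By homogeneity, $g(t)$ is the mean of a fixed sequence under the $\mathrm{Poisson}(t)$ distribution. Differentiating the Poisson weights gives
\[
s^{-2}\Cov\big(F^\circ(Q_s),N(Q_s)\big)=s\,g'(s^2).
\]
Thus $\sqrt t\,g'(t)\to b$, and $g(t)=2b\sqrt t+o(\sqrt t)$. On the other hand, \eqref{eq:mean} and~\eqref{eq:root} give $g(t)=\beta\sqrt t+O(1)$. Hence $b=\beta/2$.

\emph{Positivity.} Let $\beta>0$ and $\Psi=F^\circ(Q_s)-\beta N(Q_s)/2$. Then $s^{-2}\Var\Psi\to\tau^2-\beta^2/4$. Let $s$ be a multiple of a small fixed $\eta$, and divide $Q_s$ into squares $B$ of side $\eta$. The variables
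\[
g_B=\frac{\mathbf 1\{N(B)=2\}}{\PP(N(B)=2)}-\frac{\mathbf 1\{N(B)=1\}}{\PP(N(B)=1)}
\]
are i.i.d.\ and centered. By~\eqref{eq:one}, adding a second point to $B$ changes $F^\circ(Q_s)$ by at most $C\eta$. So, for small $\eta$,
\[
\E[\Psi g_B]=\E[\Psi\mid N(B)=2]-\E[\Psi\mid N(B)=1]\le C\eta-\beta/2\le-\beta/4 .
\]
Bessel's inequality gives $\Var\Psi\ge(s/\eta)^2(\beta/4)^2/\E g_B^2$, which is a positive multiple of $s^2$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:ex}]
This is the classical patching argument; see~\cite{Karp}. Homogeneity and translation invariance are clear.

Consider finitely many polygonal arcs of total length $L$, with endpoints on the boundary of a rectangle $R$. Add $\partial R$. Then pair consecutive vertices of odd degree along $\partial R$, and add a second copy of the boundary arc between each pair. The resulting graph is Eulerian. Hence
\begin{equation}\label{eq:euler}
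T(\cX)\le L+2\per(R)
\end{equation}
for every finite set $\cX$ contained in the union of the arcs and $\partial R$.

For~\eqref{eq:add}, let $L_i$ be the length of an optimal tour of $\cX$ inside the interior of $R_i$. If the tour meets $\partial R_i$, then~\eqref{eq:euler} gives $T(\cX\cap R_i)\le L_i+2\per(R_i)$. If it does not, the same bound is trivial. Summing over $i$ gives one inequality. For the other, join the tour of each nonempty set $\cX\cap R_i$ to $\partial R_i$ by a doubled segment, and add all the closed curves $\partial R_i$. This produces a connected Eulerian graph, so
\[
T(\cX)\le\sum_i\big(T(\cX\cap R_i)+2\per(R_i)\big).
\]

For~\eqref{eq:cut}, we may assume that $\cX\ne\emptyset$. An optimal tour of $\cX\cup\cY$ then meets $\partial B$. Apply~\eqref{eq:euler} separately to its arcs inside and outside $B$. In the other direction, join optimal tours of $\cX$ and $\cY$ by a doubled segment. This gives
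\[
-4\per(B)\le T(\cX\cup\cY)-T(\cX)-T(\cY)\le2\big(\diam B+\dist(B,\cY)\big).
\]

For the Steiner tree, suppose that a tree meets $\partial R$. Its part inside $R$ together with $\partial R$ is connected, and so is its part outside $R$ together with $\partial R$. This replaces~\eqref{eq:euler}. The two joining constructions work with single segments.

Finally, for a set of at least two points, $T$ is at least the sum of the nearest-neighbour distances. So $\E T(\cP\cap Q_s)\ge cs^2$ for large $s$. The Steiner length is at least $T/2$. Thus $\beta>0$ in both cases.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:chain}]
In both cases, $Y$ is additive up to the error in~\eqref{eq:add}. For nonempty rectangles with integer corners and $y>0$, we also have
\begin{equation}\label{eq:bern}
\PP\big(|Y(R)|\ge C\per(R)+y\big)\le2\exp\big(-c\min\{y^2/|R|,\,y\}\big).
\end{equation}
This is clear for white noise. For $Z$, use~\eqref{eq:dec} and~\eqref{eq:exp} with $s=1$ and $j=0$. By Cauchy--Schwarz,
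\[
\log\E e^{\lambda(F^\circ(R)-\E F^\circ(R))}\le C\lambda^2|R|\qquad\text{for }|\lambda|\le c.
\]
Then~\eqref{eq:bern} follows from~\eqref{eq:mean} and~\eqref{eq:root}.

Put $r=2^i$, $a_0=a(i)$ and $a_{l+1}=\min\{2^{a_l},r\}$. Let $J$ be the first index with $a_J=r$. Since $a_l$ grows like a tower of exponentials, $J=o(\sqrt{\log i})$. Also $\sum_{l<J}a_l^{-1/2}\le Ca_0^{-1/2}$.

For $l<J$, let $\mathcal R_l$ be the set of rectangles in $[-r,r)^2$ that have corners in $(r/a_{l+1})\mathbb Z^2$ and area at most $2r^2/a_l$. It has at most $(2a_{l+1}+1)^4\le e^{Ca_l}$ elements. Let
\[
y_l=C_1r\Big(1+\sqrt{(\log i)/a_l}\Big).
\]
For nonempty $R\in\mathcal R_l$ and $C_1\ge1$, we have $\min\{y_l^2/|R|,y_l\}\ge C_1(a_l+\log i)/2$. Choose $C_1$ large. By~\eqref{eq:bern} and a union bound, with probability at least $1-i^{-2}$,
\begin{equation}\label{eq:levels}
|Y(R)|\le Cr+y_l\qquad\text{for all }l<J,\ R\in\mathcal R_l .
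\end{equation}
By Borel--Cantelli, \eqref{eq:levels} holds a.s.\ for all large $i$.

Given $R\subset[-r,r)^2$, let $R^l$ be obtained by rounding its coordinates down to multiples of $r/a_l$. Pass from $R^l$ to $R^{l+1}$ by moving one side at a time, starting with the right and upper sides. Each of the four moves adds or removes a member of $\mathcal R_l$, possibly empty. By~\eqref{eq:add} and~\eqref{eq:levels}, uniformly in $R$,
\[
|Y(R^J)-Y(R^0)|\le C\sum_{l<J}(r+y_l)\le Cr\Big(J+\sqrt{(\log i)/a(i)}\Big)=o\big(r\sqrt{\log i}\big).
\]

Four more moves lead from $R^J$ to $R$. Each adds or removes a rectangle lying in a single row or column of unit lattice squares. For such a square $B$, let $M_B=\sup_{R'\subset B}|Y(R')|$. These variables are i.i.d.\ and have finite exponential moments. For $Z$ this follows from~\eqref{eq:one}, and for white noise from the Gaussian tail of the maximum of the Brownian sheet.

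By Chernoff's bound and Borel--Cantelli, a.s.\ for all large $i$ the sum of the $M_B$ over each of the $4r$ rows and columns of $[-r,r)^2$ is at most $Cr$. A final use of~\eqref{eq:add} gives $|Y(R)-Y(R^J)|\le Cr$, uniformly in $R$.
\end{proof}

\end{document}
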